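\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\Sel}{Sel}
\newcommand{\rankan}{\rank_{\mathrm{an}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Elliptic curves of analytic rank at least two or three]{The number of elliptic curves of analytic rank at least two or three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove unconditionally that among the elliptic curves over $\Q$ of conductor at most $N$, there are $\gg N^{7/10}$ with even analytic rank at least two and $\gg N^{3/5}$ with odd analytic rank at least three. To do so, we exhibit large non-isotrivial families with one or two marked points whose average analytic rank exceeds the number of marked points.
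\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

Let $E$ be an elliptic curve over $\Q$. We denote its conductor by $N_E$, the order of vanishing of $L(E,s)$ at $s=1$ by $\rankan(E)$, and its root number by $\omega(E)=(-1)^{\rankan(E)}$. For $n\geq0$ and $N\geq1$, put
\[ \mathcal N_n(N)=\#\{E/\Q : N_E\leq N,\ \rankan(E)\geq n,\ \omega(E)=(-1)^n\}, \]
where curves are counted up to isomorphism over $\Q$.

Curves of rank at least two are believed to be rare. In families of quadratic twists this is Goldfeld's conjecture, a proof of which has been announced in \cite{OpenAI}, following the work of Smith \cite{Smith}. How rare they are is much less well understood. The total number of curves of conductor at most $N$ is expected to have order $N^{5/6}$, and the standard heuristics lead to the following prediction.

\begin{conjecture} \label{conj}
As $N\to\infty$, one has $\mathcal N_2(N)=N^{19/24+o(1)}$ and $\mathcal N_3(N)=N^{3/4+o(1)}$.
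\end{conjecture}

The first exponent is due to Watkins \cite{Watkins}. The second is the one predicted by Park, Poonen, Voight and Wood \cite{PPVW}, who work with the algebraic rank and order the curves by height.

Lower bounds rest on the theorem of Gross--Zagier \cite{GZ} and Kolyvagin \cite{Kol} which, together with modularity \cite{BCDT}, states that $\rankan(E)=\rank(E(\Q))$ whenever $\rankan(E)\leq1$. Hence, for $r\in\{1,2\}$,
\begin{equation} \label{eq:GZK}
\rank(E(\Q))\geq r \quad\Longrightarrow\quad \rankan(E)\geq r+\frac{1-(-1)^r\omega(E)}{2}.
\end{equation}

There are two ways of using \eqref{eq:GZK}. The first is to ignore the root number and to construct two independent points. The family of curves with two marked points studied by Bhargava and Ho \cite{BH} gives in this way $\gg N^{2/3}$ curves of conductor at most $N$ and analytic rank at least two. This is the largest exponent we know of in the literature. No number of rational points is known to force the analytic rank to be at least three.

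The second way is to control the root number. Gouv\^ea and Mazur \cite{GM} did this for the quadratic twists of a fixed curve, obtaining $\mathcal N_2(N)\gg_\epsilon N^{1/4-\epsilon}$. Their method was developed by Stewart and Top \cite{ST} and by Rubin and Silverberg \cite{RS}, whose twists of rank two lead to $\mathcal N_3(N)\gg N^{1/6}$. Le~Boudec \cite{LB} and Petit \cite{Petit} then showed that the same phenomenon pushes the average analytic rank above one among quadratic twists having a point of small height. For conditional upper bounds in such families, see \cite{Nac}.

These arguments take place among curves with a fixed $j$-invariant, which are too few to compete with the exponent $2/3$. Once $j$ varies, the root number involves the parity of the number of primes of multiplicative reduction. Its distribution is then tied to Chowla's conjecture for the discriminant, as explained by Helfgott \cite{Hel}. In this paper we avoid this obstacle in two large families with marked points, and obtain the following result.

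\begin{theorem} \label{thm:main}
For $N$ large enough, one has
\[ \mathcal N_2(N)\gg N^{7/10} \qquad\text{and}\qquad \mathcal N_3(N)\gg N^{3/5}. \]
Both bounds are attained by curves without rational $2$-torsion whose $2$-division fields are pairwise distinct.
\end{theorem}

In particular, no two of these curves are isogenous or quadratic twists of one another, and the same bounds hold for newforms of weight two and level at most $N$.

Let us describe the families. For $X\geq1$, let $\mathcal B_1(X)$ be the set of polynomials
\begin{equation} \label{eq:F}
F(x)=a^2x^3+bx^2+cx+d
\end{equation}
with $a,b,c,d\in\Z$, $1\leq a\leq X^{1/2}$ and $|b|,|c|,|d|\leq X$. Let $\mathcal B_2(X)$ be the subset on which $d=e^2$ for some integer $e\geq1$, and let $\mathcal P_r(X)$ be the set of those $F\in\mathcal B_r(X)$ which are irreducible over $\Q$. For $F\in\mathcal P_r(X)$ and $k\in\Z$, consider the elliptic curve
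\[ E_{F,k} : y^2=(x-k)F(x), \]
with origin $(k,0)$. Its points at infinity are rational. If $r=2$ and $k=-m^2$, it also contains the point $(0,me)$. The counterpart of the theorems of Le~Boudec and Petit for these curves reads as follows.

\begin{theorem} \label{thm:average}
Let $r\in\{1,2\}$, let $K\geq2$ be an integer and put $\mathcal K=\{-m^2 : 1\leq m\leq K\}$. One has
\[ \liminf_{X\to\infty}\frac{1}{K\,\#\mathcal P_r(X)}\sum_{F\in\mathcal P_r(X)}\sum_{k\in\mathcal K}\rankan(E_{F,k})\geq r+\frac12-\frac{1}{2\sqrt K}>r. \]
\end{theorem}

As $K$ grows, this lower bound tends to $r+1/2$, the value suggested by the minimalist philosophy.

The curves that we construct to bound $\mathcal N_n(N)$ have algebraic rank at least $n-1$. For every prime $p$, the corank of the $p^\infty$-Selmer group is at least the algebraic rank, and it has the parity of the analytic rank by \cite[Theorem~1.4]{DD}. This gives two corollaries.

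\begin{corollary}
There are $\gg N^{7/10}$ elliptic curves of conductor at most $N$ with $\corank(\Sel_{p^\infty}(E))\geq2$ for every prime $p$, and $\gg N^{3/5}$ with $\corank(\Sel_{p^\infty}(E))\geq3$ for every prime $p$.
\end{corollary}

\begin{corollary}
Under the Parity Conjecture, there are $\gg N^{7/10}$ elliptic curves of conductor at most $N$ with $\rank(E(\Q))\geq2$, and $\gg N^{3/5}$ with $\rank(E(\Q))\geq3$.
\end{corollary}

Theorem~\ref{thm:main} falls short of Conjecture~\ref{conj}. We also prove no upper bound for the average in Theorem~\ref{thm:average}, nor for the one considered by Petit.

The proof exploits the shape of the conductor of $E_{F,k}$, which is essentially the product of the discriminant $D(F)$ and of $F(k)$. We cannot analyse the contribution of the primes dividing $D(F)$ to the root number. However, a reciprocity law in the cubic field defined by $F$ shows that it cancels from $\omega(E_{F,k})\omega(E_{F,k'})$. What remains is the Liouville function at $F(k)F(k')$, a product of two polynomials of degree one in $b$ and $c$. Changing $k$ therefore changes the root number half of the time, while the marked points survive.

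The idea of pairing curves whose discriminants have the same large prime factors goes back to Wong \cite{Wong} and to Bhargava and Shankar \cite{BS}. They use the twist by $-1$, which does not preserve rational points. The curves $E_{F,k}$ with a given $F$ have isomorphic $2$-torsion, and root numbers of such curves have been compared by means of Hilbert symbols by Green and Maistret \cite{GrM}. Lemma~\ref{lem:root} below is a formula of the same kind. Averaging the Liouville function over the coefficients of a polynomial is also a known device, see \cite{Ter}.

\subsection*{Organisation of the paper}
In Section~\ref{sec:proof}, we deduce both theorems from Propositions~\ref{prop:moment} and~\ref{prop:sieve}. The first of these is a second moment estimate for root numbers, and is proved in Section~\ref{sec:moment}. The second is a square-free sieve for discriminants of cubic polynomials with one or two square coefficients, and is proved in Section~\ref{sec:sieve}.

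\section{The proof of Theorems~\ref{thm:main} and~\ref{thm:average}} \label{sec:proof}

From now on $r$ and $K$ are fixed, and implied constants may depend on them. We drop the index $r$ from $\mathcal B_r(X)$ and $\mathcal P_r(X)$, and note that
\begin{equation} \label{eq:size}
\#\mathcal B(X)\asymp X^{4-r/2}.
\end{equation}
The discriminant of the polynomial \eqref{eq:F} is
\begin{equation} \label{eq:D}
D=D(F)=b^2c^2-4a^2c^3-4b^3d-27a^4d^2+18a^2bcd.
\end{equation}
For $F\in\mathcal B(X)$ and $k\in\mathcal K$, we have $D\ll X^4$ and $F(k)\ll X$. When $F$ is irreducible, we write $L_F=\Q(\theta)$ for the field generated by one of its roots.

The substitution $x=k+F(k)/U$, $y=F(k)V/U^2$ gives the integral Weierstrass model
\begin{equation} \label{eq:model}
E_{F,k} : V^2=U^3+F'(k)U^2+\tfrac12F(k)F''(k)U+a^2F(k)^2,
\end{equation}
of discriminant $16DF(k)^2$. The roots of the cubic on the right are the conjugates of $F(k)/(\theta-k)$. Thus $E_{F,k}$ has no rational point of order two, and its $2$-division field is the Galois closure of $L_F$.

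For integers $M\geq\max\{5,K\}$ and $T\geq1$, let $\mathcal G(M,T;X)$ be the set of $F\in\mathcal B(X)$ satisfying the following conditions for every $k\in\mathcal K$:
\begin{itemize}
\item[(G1)] the polynomial $F(-x^2)$ is irreducible over $\Q$;
\item[(G2)] one has $|a^2DF(k)|\geq X^6/T$, and $v_p(aDF(k))\leq T$ for every prime $p\leq M$;
\item[(G3)] one has $p^2\nmid aDF(k)$ for every prime $p>M$.
\end{itemize}
Condition (G1) says that $F$ is irreducible and that $-\theta$ is not a square in $L_F$. Condition (G2) implies
\begin{equation} \label{eq:large}
|D|\gg X^4/T, \qquad |F(k)|\gg X/T.
\end{equation}

The following two propositions are proved in Sections~\ref{sec:moment} and~\ref{sec:sieve} respectively.

\begin{proposition} \label{prop:moment}
Let $k,k'\in\mathcal K$ be distinct. As $X\to\infty$, one has
\[ \sum_{F\in\mathcal P(X)}\omega(E_{F,k})\,\omega(E_{F,k'})=o(\#\mathcal B(X)). \]
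\end{proposition}

\begin{proposition} \label{prop:sieve}
Let $\epsilon>0$. There exist $M$ and $T$ such that for $X$ large enough, one has
\[ \#\mathcal G(M,T;X)\geq(1-\epsilon)\,\#\mathcal B(X). \]
In particular, $\#\mathcal P(X)\sim\#\mathcal B(X)$.
\end{proposition}

We also need information on the conductors and ranks of our curves, and on how often each curve occurs.

\begin{lemma} \label{lem:conductor}
For $F\in\mathcal P(X)$ and $k\in\mathcal K$, the conductor of $E_{F,k}$ is $O(X^5)$.
\end{lemma}

\begin{proof}
Let $f_p$ be the exponent of $p$ in the conductor. Since $f_2$ and $f_3$ are bounded, it is enough to show that $f_p\leq v_p(DF(k))$ for $p\geq5$. If $p\nmid F(k)$, this holds because the conductor divides the discriminant of \eqref{eq:model}. If $p$ divides both $F(k)$ and $D$, it holds because $f_p\leq2$. If $p$ divides $F(k)$ but not $D$, then $p\nmid F'(k)$ and \eqref{eq:model} reduces to the nodal cubic $V^2=U^2(U+F'(k))$, so $f_p=1$.
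\end{proof}

\begin{lemma} \label{lem:rank}
Let $X$ be large in terms of $M$ and $T$. For $F\in\mathcal G(M,T;X)$ and $k\in\mathcal K$, one has $\rank(E_{F,k}(\Q))\geq r$.
\end{lemma}

\begin{proof}
We use the homomorphism of $2$-descent
\[ \delta : E_{F,k}(\Q)\to L_F^\times/L_F^{\times2}, \qquad (U,V)\mapsto U+\frac{F(k)}{k-\theta}. \]
The torsion subgroup has odd order, so the rank is at least the dimension over $\mathbb F_2$ of the image of $\delta$. The point $P=(0,aF(k))$ of \eqref{eq:model} satisfies $\delta(P)=F(k)(k-\theta)$.

By (G2) and \eqref{eq:large}, the integer $F(k)$ has a prime factor $p>M$. By (G3), we have $v_p(F(k))=1$ and $p\nmid aD$. The reduction of $F$ modulo $p$ is thus a separable cubic, so there is an unramified prime $\mathfrak q$ of $L_F$ above $p$ at which $k-\theta$ is a unit. The valuation of $\delta(P)$ at $\mathfrak q$ is odd, which settles the case $r=1$.

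If $r=2$, a rational point $Q$ with $x=0$ has $U=-F(k)/k$. As $-k$ is a square, we find $\delta(Q)=-\theta\,\delta(P)$. Hence $\delta(P+Q)=-\theta$ is nontrivial, by (G1). At most one prime above $p$ divides $\theta$, and such a prime has degree one. Since the norm of $-\theta$ is $e^2/a^2$, the valuation of $\theta$ at $\mathfrak q$ is even. Therefore $\delta(Q)$ is nontrivial as well, and $\delta(P)$ and $\delta(Q)$ are independent.
\end{proof}

We identify $F$ with the binary cubic form $z^3F(x/z)$.

\begin{lemma} \label{lem:multiplicity}
\leavevmode
\begin{itemize}
\item[(i)] Each $\mathrm{GL}_2(\Z)$-class of forms contains $O_T(1)$ elements of $\mathcal B(X)$ satisfying \emph{(G2)}.
\item[(ii)] Each cubic field is isomorphic to $L_F$ for $O_{M,T}(1)$ elements $F$ of $\mathcal G(M,T;X)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:large}, the forms $F/X$ in (i) lie in a compact set $\mathcal C$ of real forms of nonzero discriminant, independent of $X$. The three roots in $\mathbb P^1(\mathbb C)$ of a form in $\mathcal C$ are uniformly separated. The M\"obius transformation sending one triple of distinct points to another depends continuously on the two triples. The real matrices of determinant $\pm1$ which map some element of $\mathcal C$ into $\mathcal C$ thus form a bounded set, and only finitely many of them are integral. This proves (i).

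The Delone--Faddeev correspondence (see \cite[Section~2]{BST}) is a discriminant-preserving bijection between classes of irreducible integral binary cubic forms and isomorphism classes of orders in cubic fields. It sends $F$ to an order in $L_F$. The square of the index of this order divides $D$, so by (G2) and (G3) the index is $O_{M,T}(1)$. A lattice of rank three has boundedly many sublattices of bounded index, and (ii) follows from (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Expanding the square and applying Proposition~\ref{prop:moment}, we obtain
\[ \sum_{F\in\mathcal P(X)}\Big(\sum_{k\in\mathcal K}\omega(E_{F,k})\Big)^2=(K+o(1))\,\#\mathcal P(X). \]
By the Cauchy--Schwarz inequality, the mean of $\omega(E_{F,k})$ over $\mathcal P(X)\times\mathcal K$ is at most $K^{-1/2}+o(1)$ in absolute value. By Proposition~\ref{prop:sieve} and Lemma~\ref{lem:rank}, the hypothesis of \eqref{eq:GZK} holds for a proportion $1-o(1)$ of the pairs $(F,k)$. Averaging \eqref{eq:GZK} gives the result.
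\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=2$, and choose $M$ and $T$ as in Proposition~\ref{prop:sieve} with $\epsilon=1/4$. By Proposition~\ref{prop:moment}, the curves $E_{F,-1}$ and $E_{F,-4}$ have opposite root numbers for a proportion $1/2+o(1)$ of all $F\in\mathcal B(X)$. By \eqref{eq:size}, this happens for $\gg X^{4-r/2}$ elements of $\mathcal G(M,T;X)$. Lemma~\ref{lem:multiplicity} lets us keep $\gg X^{4-r/2}$ of them whose fields $L_F$ are pairwise nonisomorphic, and hence have distinct Galois closures.

For each of these polynomials, select the curve with root number $(-1)^{r+1}$. Its algebraic rank is at least $r$ by Lemma~\ref{lem:rank}, so its analytic rank is at least $r+1$ by \eqref{eq:GZK}. By Lemma~\ref{lem:conductor}, its conductor is at most $N$ if $X$ is a small enough constant multiple of $N^{1/5}$. We conclude that
\[ \mathcal N_{r+1}(N)\gg N^{(8-r)/10} \]
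for $r\in\{1,2\}$, as required.
\end{proof}

\section{The second moment of the root numbers} \label{sec:moment}

Here we prove Proposition~\ref{prop:moment}. We make use of Proposition~\ref{prop:sieve}, whose proof does not depend on this section. Let $\lambda$ be the Liouville function, extended to $\Z$ by $\lambda(-n)=\lambda(n)$ and $\lambda(0)=0$.

\subsection{A formula for the root number}

The root number is a product of local factors $\omega_v(E)$ over the places of $\Q$. One has $\omega_\infty(E)=-1$. At a prime $p$, one has $\omega_p(E)=1$ if the reduction is good or nonsplit multiplicative, and $\omega_p(E)=-1$ if it is split multiplicative. Moreover, $\omega_p(E)$ is a locally constant function of the coefficients of a nonsingular Weierstrass equation over $\Q_p$ (see \cite[Section~3]{DD2}).

Let $v$ be a place of $\Q$ and let $F\in\Q_v[x]$ be of the form \eqref{eq:F}, with $aDF(k)\neq0$. Write $\theta$ for the class of $x$ in the \'etale algebra $\Q_v[x]/(F)$, and define
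\[ h_v(F,k)=\prod_{w}\big(k-\theta,\,F'(\theta)\big)_w, \]
the product of the quadratic Hilbert symbols over the factors $w$ of this algebra. This is a locally constant function of $F$. Indeed, a polynomial close to $F$ has a root close to $\theta$ in the same algebra, this root is still a generator, and the two square classes are unchanged. It follows that the signs
\[ \eta_\infty(F,k)=-h_\infty(F,k), \qquad \eta_p(F,k)=(-1)^{v_p(F(k))}\,\omega_p(E_{F,k})\,h_p(F,k) \]
are locally constant on the set where $aDF(k)\neq0$. Note also that $\eta_\infty(F,k)=\eta_\infty(F/X,k)$.

\begin{lemma} \label{lem:root}
Let $F\in\mathcal G(M,T;X)$. There exists $s(F)\in\{-1,1\}$, depending only on $F$ and $M$, such that for every $k\in\mathcal K$, one has
\[ \omega(E_{F,k})=s(F)\,\lambda(F(k))\,\eta_\infty(F,k)\prod_{p\leq M}\eta_p(F,k). \]
\end{lemma}

\begin{proof}
Hilbert reciprocity in $L_F$ gives $\prod_vh_v(F,k)=1$, so that
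\begin{equation} \label{eq:product}
\omega(E_{F,k})=\prod_v\omega_v(E_{F,k})\,h_v(F,k).
\end{equation}
We compute the factor $\omega_ph_p$ for $p>M$. All the Hilbert symbols involved are tame. By (G3), such a prime divides at most one of $a$, $D$ and $F(k)$, and does so at most once. There are thus four cases.

\emph{Case 1: $p\nmid aDF(k)$.} The reduction is good, and both $k-\theta$ and $F'(\theta)$ are units at all primes above $p$. Hence $\omega_p=h_p=1$.

\emph{Case 2: $p\mid a$.} The reduction is again good. Since $p\nmid D$, equation \eqref{eq:D} shows that $F$ reduces to a separable polynomial of degree two. So $F$ has one root $\theta_0\in\Q_p$ of valuation $-2$, and two integral roots $\theta_1$ and $\theta_2$. For $i\in\{1,2\}$, both $k-\theta_i$ and $F'(\theta_i)$ are units. The elements $k-\theta_0$ and $F'(\theta_0)=a^2(\theta_0-\theta_1)(\theta_0-\theta_2)$ both have valuation $-2$, which is even. Hence $\omega_p=h_p=1$.

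\emph{Case 3: $p\mid F(k)$.} The model \eqref{eq:model} reduces to $V^2=U^2(U+F'(k))$, so $\omega_p=-\leg{F'(k)}{p}$. The element $F'(\theta)$ is a unit at all primes above $p$. The element $k-\theta$ is a uniformiser at one of these primes, which has degree one, and a unit at the others. Hence $h_p=\leg{F'(k)}{p}$ and
\[ \omega_ph_p=-1. \]

\emph{Case 4: $p\mid D$.} As $v_p(D)=1$, we have $F\equiv a^2(x-\rho_p)^2(x-\sigma_p) \bmod p$, where $\rho_p$, $\sigma_p$ and $k$ are distinct in $\mathbb F_p$. The reduction of the cubic in \eqref{eq:model} has the double root $F(k)/(\rho_p-k)$ and the simple root $F(k)/(\sigma_p-k)$. The node is split exactly when the difference
\[ \frac{F(k)}{\rho_p-k}-\frac{F(k)}{\sigma_p-k}=a^2(k-\rho_p)(\sigma_p-\rho_p) \]
is a square in $\mathbb F_p$, so $\omega_p=-\leg{(k-\rho_p)(\sigma_p-\rho_p)}{p}$. The element $k-\theta$ is a unit at all primes above $p$. The element $F'(\theta)$ has norm $-D/a^2$. It is therefore a uniformiser at the prime where $\theta\equiv\rho_p$, whose residue field is $\mathbb F_p$, and a unit at the other prime. Hence $h_p=\leg{k-\rho_p}{p}$ and
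\[ \omega_ph_p=-\leg{\sigma_p-\rho_p}{p}. \]

This last expression does not involve $k$. Let $s(F)$ be its product over the primes $p>M$ dividing $D$. The primes of Case~3 contribute $\lambda(F(k))\prod_{p\leq M}(-1)^{v_p(F(k))}$ to \eqref{eq:product}, and the lemma follows.
\end{proof}

\subsection{Cancellation in the Liouville function}

\begin{lemma} \label{lem:liouville}
Fix $q\geq1$ and distinct $k,k'\in\mathcal K$. Let $\mathcal R$ be the set of pairs $(b,c)$ lying in a given residue class modulo $q$ and in a given rectangle inside $[-X,X]^2$. As $X\to\infty$, one has
\[ \sum_{(b,c)\in\mathcal R}\lambda(F(k))\lambda(F(k'))=o(X^2), \]
uniformly in $\mathcal R$ and in the integers $a$ and $d$ with $a^2,|d|\leq X$.
\end{lemma}

\begin{proof}
Divide $\mathcal R$ into $O_q(X)$ arithmetic progressions with common difference $(q,-qk')$. Along each of them $F(k')$ is constant, while $F(k)$ runs over an arithmetic progression of integers of size $O(X)$ with the fixed common difference $qk(k-k')\neq0$. By the prime number theorem in arithmetic progressions, the sum of $\lambda$ over such a progression is $o(X)$, uniformly in its endpoints.
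\end{proof}

\subsection{Proof of Proposition~\ref{prop:moment}}

By the \emph{parameters} of $F$ we mean $(a,b,c,d)$ if $r=1$ and $(a,b,c,e)$ if $r=2$. The parameters of $F/X$ are obtained by dividing $a$ and $e$ by $X^{1/2}$ and the other entries by $X$. They lie in a fixed box in $\mathbb R^4$.

Let $\epsilon>0$, choose $M$ and $T$ as in Proposition~\ref{prop:sieve}, and write $\mathcal G=\mathcal G(M,T;X)$. For $F\in\mathcal G$, Lemma~\ref{lem:root} gives
\[ \omega(E_{F,k})\,\omega(E_{F,k'})=\eta(F)\,\lambda(F(k))\lambda(F(k')), \qquad \eta(F)=\prod_{v}\eta_v(F,k)\eta_v(F,k'), \]
where $v$ runs over the real place and the primes up to $M$.

Condition (G2) confines the parameters of $F/X$ to a compact subset of $\mathbb R^4$, and those of $F$ to a compact subset of $\Z_p^4$ for each $p\leq M$. These sets do not depend on $X$, and $aDF(k)F(k')$ does not vanish on them. The functions $\eta_v$ are therefore uniformly locally constant there. Thus there are a modulus $q$ and a partition of the fixed box into finitely many boxes, both independent of $X$, with the following property: for $F\in\mathcal G$, the sign $\eta(F)$ depends only on the parameters of $F$ modulo $q$ and on the box containing those of $F/X$.

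This divides $\mathcal B(X)$ into $O_\epsilon(1)$ cells $\mathcal A$ such that $\eta$ is constant on each $\mathcal A\cap\mathcal G$. Removing the polynomials outside $\mathcal G$ and then restoring them in each cell, we find that for $X$ large,
\[ \Big|\sum_{F\in\mathcal P(X)}\omega(E_{F,k})\,\omega(E_{F,k'})\Big|\leq\sum_{\mathcal A}\Big|\sum_{F\in\mathcal A}\lambda(F(k))\lambda(F(k'))\Big|+2\epsilon\,\#\mathcal B(X). \]
Fixing $a$ and $d$ and applying Lemma~\ref{lem:liouville} shows that each inner sum is $o(\#\mathcal B(X))$. Since $\epsilon$ is arbitrary, Proposition~\ref{prop:moment} follows.

\section{The square-free sieve} \label{sec:sieve}

It remains to prove Proposition~\ref{prop:sieve}. All proportions in this section are taken in $\mathcal B(X)$. Fix $C\geq1$ such that $|F(k)|\leq CX$ for all $F\in\mathcal B(X)$ and $k\in\mathcal K$.

\subsection{Preliminary reductions}

\begin{lemma} \label{lem:G1}
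The proportion of polynomials failing \emph{(G1)} is $O(X^{-1/2})$.
\end{lemma}

\begin{proof}
The proportion with $d=0$ is $O(1/X)$. If $d\neq0$ and $F$ is reducible, it has a root $u/v$ with $u\mid d$ and $v\mid a^2$. Given $a$, $b$ and $d$, the divisor bound leaves $O(X^{1/2})$ possible roots, and each of them determines $c$. The reducible polynomials thus have proportion $O(X^{-1/2})$.

Suppose that $F$ is irreducible and that $-\theta=\beta^2$ with $\beta\in L_F$. Let $g\in\Z[x]$ be a primitive cubic vanishing at $\beta$. By Gauss's lemma, $F(-x^2)=ng(x)g(-x)$ for some nonzero integer $n$. The Mahler measure being multiplicative, the coefficients of $g$ are $O((X/|n|)^{1/2})$. The number of such $F$ is thus $\ll\sum_{n\geq1}X^2/n^2\ll X^2$, which is acceptable by \eqref{eq:size}.
\end{proof}

\begin{lemma} \label{lem:G2}
Fix $M$ and $\epsilon>0$. There exists $T$ such that for $X$ large enough, the proportion of polynomials failing \emph{(G2)} is at most $\epsilon$.
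\end{lemma}

\begin{proof}
For both values of $r$, the product $aDF(k)$ is a nonzero polynomial in the four parameters. Its zero set has measure zero in $\mathbb R^4$ and in each $\Z_p^4$. Hence the subset of the fixed real box where $|a^2DF(k)|\leq1/T$, and the subset of $\Z_p^4$ where $v_p(aDF(k))>T$, have measures tending to zero as $T\to\infty$. The first is closed and the second is a union of residue classes. As $X\to\infty$, the parameters of $F/X$ equidistribute in the real box and those of $F$ equidistribute in $\Z_p^4$. Finally, replacing $F$ by $F/X$ divides $a^2DF(k)$ by $X^6$. The lemma follows.
\end{proof}

\subsection{The primes up to $CX$}

\begin{lemma} \label{lem:small}
Let $k\in\mathcal K$ and let $p$ be a prime with $\max\{5,K\}<p\leq CX$. The proportion of polynomials with $d\neq0$ and $p^2\mid aDF(k)$ is $O(p^{-2}+X^{-1})$.
\end{lemma}

\begin{proof}
Since $p\ll X$, prescribing $b$ or $c$ modulo $p$ retains a proportion $O(1/p)$ of the values of that variable. The same is true of the condition $p\mid a$, and of the condition that $d$ be a nonzero multiple of $p$, which for $r=2$ means $p\mid e$. Prescribing $c$ modulo $p^2$ retains a proportion $O(p^{-2}+X^{-1})$. Note also that $p\nmid k$.

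Suppose first that $p\mid a$. Then $p^2\mid a$, or $p\mid F(k)$, or $p\mid D$. The first condition has proportion $O(p^{-2})$. The second determines $c$ modulo $p$ in terms of the other variables. As $D\equiv b^2(c^2-4bd)\bmod p$, the third either forces $p\mid b$ or leaves at most two classes for $c$. The total proportion is $O(p^{-2})$.

Suppose next that $p\nmid a$ and $p\mid d$. Then $D\equiv c^2(b^2-4a^2c)\bmod p$, so the condition $p\mid DF(k)$ leaves at most three classes for $c$. The proportion is again $O(p^{-2})$.

Suppose finally that $p\nmid ad$. If $p^2\mid F(k)$, then $c$ is determined modulo $p^2$. Otherwise $p\mid D$, and
\[ F\equiv a^2(x-\rho)^2(x-\sigma), \qquad a^2\rho^2\sigma\equiv-d \pmod p, \]
for some integers $0<\rho,\sigma<p$. If two of $\rho$, $\sigma$ and $k$ are congruent, then for given $a$ and $d$ there are $O(1)$ choices for $(\rho,\sigma)$, hence for $(b,c)$ modulo $p$. This has proportion $O(p^{-2})$.

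In the remaining case, $p\nmid F(k)$, so $p^2\mid D$, and $\rho\neq\sigma$. The congruence
\[ 2a^2\rho^3+b\rho^2-d=\rho F'(\rho)-F(\rho)\equiv0\pmod p \]
leaves at most three values of $\rho$ for given $a$, $b$ and $d$. Applying \eqref{eq:D} to $F(x+\rho)$, whose last two coefficients are divisible by $p$, we get
\[ D\equiv-4\big(\tfrac12F''(\rho)\big)^3F(\rho)\pmod{p^2}. \]
Since $p\nmid F''(\rho)$, it follows that $p^2\mid F(\rho)$, which determines $c$ modulo $p^2$. This completes the proof.
\end{proof}

\subsection{The primes beyond $CX$}

We use the uniformity estimate of Davenport and Heilbronn \cite[Proposition~1]{DH} (see also \cite{BST}). It states that the number of $\mathrm{GL}_2(\Z)$-classes of primitive irreducible integral binary cubic forms whose discriminant is divisible by $p^2$ and at most $Y$ in absolute value is $O(Y/p^2)$, uniformly in $Y$ and in the prime $p$.

\begin{lemma} \label{lem:large}
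The proportion of polynomials which satisfy \emph{(G1)} and \emph{(G2)}, and for which $p^2\mid aDF(k)$ for some prime $p>CX$ and some $k\in\mathcal K$, is $O_T(1/\log X)$.
\end{lemma}

\begin{proof}
Such a prime divides neither $a$ nor $F(k)$, so $p^2\mid D$, and $p$ does not divide the content $n$ of $F$. The primitive form $F/n$ has discriminant $O(X^4/n^4)$, which is divisible by $p^2$. The number of possible classes for $F$ is therefore
\[ \ll\sum_{n\geq1}\sum_{p>CX}\frac{X^4}{n^4p^2}\ll\frac{X^3}{\log X}. \]
Each class accounts for $O_T(1)$ polynomials by Lemma~\ref{lem:multiplicity}(i), and $\#\mathcal B(X)\gg X^3$ by \eqref{eq:size}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sieve}}

Condition (G1) implies $d\neq0$. Summing the bound of Lemma~\ref{lem:small} over $k\in\mathcal K$ and over the primes $M<p\leq CX$, and adding that of Lemma~\ref{lem:large}, we see that the proportion of polynomials satisfying (G1) and (G2) but not (G3) is
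\[ O\Big(\frac1M\Big)+O_T\Big(\frac1{\log X}\Big), \]
where the first implied constant does not depend on $T$. Given $\epsilon>0$, choose $M$ so that the first term is at most $\epsilon/3$. Then use Lemma~\ref{lem:G2} to choose $T$ so that (G2) fails for a proportion at most $\epsilon/3$. For $X$ large enough, the second term and the bound of Lemma~\ref{lem:G1} add up to at most $\epsilon/3$. This proves Proposition~\ref{prop:sieve}.

\end{document}
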